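\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage{algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Absolute Constant Approximation for Minimum Weight $(k,m)$-CDS in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-connected $m$-fold dominating set, or $(k,m)$-CDS, models a virtual backbone of a wireless network that survives node failures. We give a randomized polynomial-time algorithm for the minimum weight $(k,m)$-CDS problem in unit disk graphs whose expected performance ratio is an absolute constant. The integers $m\geq k\geq 1$ are part of the input. The best previous ratio was $\min\{\frac{m}{m-k+1},k^{2/3}\}\cdot O(\log^2k)$. The main step is a sampling theorem for cuts whose unit disks have a common point: buying a random set of nodes, at a constant multiple of the cost of a fractional solution, halves the fractional cost of what remains.
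\end{abstract}

\section{Introduction}

A wireless sensor network has no fixed infrastructure, so its traffic is usually routed through a subset of the sensors, called a virtual backbone. Sensors fail, and some are more expensive to use than others. One therefore wants a cheap backbone that stays connected, and stays within reach of every sensor, after several failures.

When all sensors have the same range, the network is a \emph{unit disk graph}: its nodes are points in the plane, and two nodes are adjacent if their distance is at most one. A node set is a \emph{$(k,m)$-CDS} if it induces a $k$-connected subgraph and contains $m$ neighbors of every other node. Finding one of minimum weight is the \emph{$(k,m)$-MWCDS} problem.

For $m\geq k$ this problem is known to have a constant approximation for each fixed $k$, but all known ratios grow with $k$. We remove the dependence on $k$.

\subsection{Related Work}

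Dai and Wu \cite{Dai} introduced fault-tolerant backbones. Amb\"uhl {\it et al.} \cite{Ambuhl} gave the first constant ratio for the weighted problem in unit disk graphs with $k=m=1$.

The general case $m\geq k$ was first treated by Shi, Zhang and Du \cite{SZD} and by Fukunaga \cite{Fukunaga}. Both papers compute an $m$-fold dominating set and then make it $k$-connected. Shi, Zhang and Du show that a $k$-connected unit disk graph has a $k$-connected spanning subgraph of maximum degree at most $5k$. This reduces node weights to edge weights and gives ratio $O(k^3\log k)$. Fukunaga obtains $O(k^2\log k)$ by a primal-dual method. He also derives an $O(1)$-approximation for the weighted $m$-fold dominating set problem from the disk multicover algorithm of Bansal and Pruhs \cite{BP}.

Nutov improved the ratio to $O(k\log k)$ \cite{Nutov18}, and then to
\[
\min\Big\{\frac{m}{m-k+1},\,k^{2/3}\Big\}\cdot O(\log^2k),
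\]
with $\sqrt k$ in place of $k^{2/3}$ for unit weights \cite{Nutov22}. To our knowledge this is the best earlier bound.

Belgi and Nutov \cite{BN} recently found a constant approximation for the minimum cost $k$-connected spanning subgraph problem. That problem has edge costs. Passing from node weights to edge costs through the degree bound of \cite{SZD} loses a factor of order $k$, and we do not use their theorem.

\subsection{Our Contributions}

We prove that $(k,m)$-MWCDS in unit disk graphs has a randomized $O(1)$-approximation for all $m\geq k$ (Theorem~\ref{main}). Neither the ratio nor the exponent of the running time depends on $k$ or $m$. The constant is very large, and the algorithm uses the coordinates of the nodes.

Node weights are difficult because one node can help many disjoint deficient cuts. We show that all but boundedly many of the disjoint cuts next to a node are \emph{local}, meaning that the unit disks of their terminals contain one of a few prescribed points. We cover the local cuts first. Each node then helps boundedly many disjoint cuts, so its weight can be put on its outgoing arcs, and an integrality theorem of Frank \cite{Frank} finishes the job.

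Treating small cuts first is an idea used in \cite{Nutov22,BN}. Belgi and Nutov also use the fact that, once all degrees are large, the nodes of a small deficient cut have almost the same neighborhoods. Our main contribution is to cover the local cuts with only a constant loss (Theorems~\ref{sampling} and~\ref{local}). Raising the connectivity one unit at a time would cost a harmonic sum. Instead, one random sample serves all deficiencies at once, in the spirit of quasi-uniform sampling \cite{Varadarajan,BP}. The analysis uses double sampling \cite{HW}, the Clarkson--Shor method \cite{CS} and the shallow packing lemma \cite{DEG}.

Section~\ref{sec2} contains the algorithm and its analysis. Section~\ref{sec3} lists open problems.

\section{Approximation Algorithm for $(k,m)$-MWCDS}\label{sec2}

A graph is \emph{$k$-connected} if it has more than $k$ nodes and stays connected after the deletion of any fewer than $k$ nodes.

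\begin{definition}[$(k,m)$-MWCDS]
We are given a unit disk graph $G$ on a set $V$ of rational points, weights $c:V\to\mathbb Q_{\geq0}$, and integers $m\geq k\geq1$. The goal is to minimize $c(S)$ over the sets $S\subseteq V$ such that $G[S]$ is $k$-connected and each node of $V\setminus S$ has at least $m$ neighbors in $S$.
\end{definition}

For $A\subseteq V$, let $N(A)$ be the set of nodes outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. Let $D(A)$ be the union of the closed unit disks centered at the points of $A$. If a vector $x$ is indexed by points, then $x(Y)$ is its sum over the points lying in $Y$, and $c\cdot x=\sum_s c(s)x_s$. We refer to \cite{Matousek} for Sauer's lemma and for centerpoints.

Subsection~\ref{geom} proves the sampling theorem. Subsection~\ref{steiner} uses it to make a terminal set $k$-connected. Subsection~\ref{final} gives the complete algorithm.

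\subsection{Local Cuts in a Unit Disk Graph}\label{geom}

\begin{definition}[Local instance]
A \emph{local instance} consists of disjoint finite point sets $H$ (bought points) and $F$ (available points), an integer $k'$, a set $Q\subseteq H$, a point $o$ within distance one of every point of $Q$, and a family of nonempty subsets of $Q$, called \emph{admissible}. The \emph{demand} of $B\subseteq Q$ is
\[
g(B)=k'+|B|-|D(B)\cap H|.
\]
Nonempty subsets of admissible sets must be admissible, and
\begin{equation}\label{union}
B,B'\text{ admissible and } g(B),g(B')>0\ \Longrightarrow\ B\cup B'\text{ admissible}.
\end{equation}
A \emph{cover} is a rational vector $w\in[0,1]^F$ with $w(D(B))\geq g(B)$ for all admissible $B$. An admissible set is \emph{$w$-tight} if $w(D(B))=g(B)>0$.
\end{definition}

Fix $\lambda=1/1000$, $\eta=\lambda/200$ and $\eps=\eta/16$.

\begin{theorem}\label{sampling}
There is an absolute constant $C\geq2$ with the following property. Let $x$ be a cover with $0<x_s\leq1/C$ for all $s\in F$. Let $E\subseteq F$ lie in a sector of angle $\pi/4$ with apex $o$. Let $Z$ contain each $s\in E$ independently with probability $Cx_s$. Let $w$ be any cover, chosen after $Z$, with
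\[
w\geq2x\text{ on }F\setminus E,\qquad w\geq\lambda x\text{ on }E,\qquad w=1\text{ on }Z.
\]
If $W$ is the union of $D(B)\cap E$ over all $w$-tight sets $B$, then $\Ex\,x(W)\leq\lambda\,x(E)$.
\end{theorem}

The proof takes the rest of this subsection. Tight sets contain unusually few sampled points, but there are too many candidates for a union bound. We show that a candidate can avoid the sample only in a limited number of ways, and that many disjoint candidates with similar neighborhoods must stay close to a set fixed in advance.

Call $x(Y)$ the \emph{mass} of $Y$, and write
\[
X=x(E),\qquad \Gamma(B)=D(B)\cap E,\qquad \mu(B)=x(\Gamma(B)),
\]
\[
f(B)=g(B)-x(D(B)\setminus E).
\]
Since $x$ is a cover, $f(B)\leq\mu(B)$ for admissible $B$. Both $f$ and $g_w(B)=g(B)-w(D(B))$ have the form
\begin{equation}\label{form}
h(B)=k'+|B|-\nu(D(B))
\end{equation}
with a nonnegative vector $\nu$ on $H\cup F$. Every such function is supermodular.

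\subsubsection*{Pieces}

For $b\in Q$, let $\rho_b(\theta)$ be the distance from $o$ to the boundary of $D(b)$ in direction $\theta$, and let $\rho_B=\max_{b\in B}\rho_b$. Shrink the configuration slightly towards $o$ and then perturb it. This keeps all incidences between points and disks. So we may assume that all points are distinct, $o$ is interior to each $D(b)$, the points of $E$ have distinct directions in a sector of angle less than $\pi/2$, and the values $\rho_b$ are distinct in each of these directions.

Order $E$ by direction. Two disjoint sets of directions \emph{alternate} if some four directions, in cyclic order, belong to them alternately. We use the same word for subsets of $E$ and for symbols of a sequence. By the Davenport--Schinzel bound \cite{Matousek}, a sequence on $n$ symbols, no two of which alternate, has at most $2n-1$ runs.

\begin{lemma}\label{arc}
For distinct $a,b\in Q$, the set $\{\rho_b>\rho_a\}$ is an open arc whose complement has length at least $\pi/2$.
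\end{lemma}

\begin{proof}
The two circles cross twice and both surround $o$, so the set is an open arc. The part of the circle of $a$ outside $D(b)$ contains a semicircle. A semicircle subtends an angle of at least $\pi/2$ at every interior point of its disk.
\end{proof}

Let $A,B\subseteq Q$ be nonempty. For $b\in B\setminus A$ put $\Theta(b)=\{\rho_b>\rho_A\}$, and join two such points if their sets $\Theta$ meet. The connected components are the \emph{pieces of $B$ over $A$}. A piece $L$ is \emph{proper} if $L\neq B$. Its direction set is $\Theta(L)=\bigcup_{b\in L}\Theta(b)$, and it \emph{exposes} the points of $e(L)=\Gamma(L)\setminus\Gamma(A)$.

\begin{lemma}\label{pieces}
\textup{(a)} If $L$ is a piece of $B$ over $A$, then $e(L)\subseteq\Gamma(B)\setminus\Gamma(B\setminus L)$, and every $h$ of the form \eqref{form} satisfies
\[
h(A\cup L)-h(A)\geq h(B)-h(B\setminus L).
\]

\textup{(b)} Let $B\subseteq A$ and $B'\subseteq A'$. The pieces of $B$ over $A'$ together with the pieces of $B'$ over $A$ have pairwise disjoint and non-alternating direction sets.

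\textup{(c)} For an interval $J$ of $E$, at most four of the pieces in \textup{(b)} expose both a point in $J$ and a point outside $J$.
\end{lemma}

\begin{proof}
(a) A point of $D(L)\setminus D(A)$ is not in $D(B\setminus L)$, since its direction would join a point of $L$ to a point of $B\setminus(A\cup L)$. Both statements follow.

(b) If $b,b'$ lie in different pieces, then $\Theta(b)\subseteq\{\rho_b>\rho_{b'}\}$ and $\Theta(b')\subseteq\{\rho_{b'}>\rho_b\}$. These are disjoint arcs. So, regarded as subsets of the unit circle, $\Theta(b)$ and $\Theta(b')$ have disjoint convex hulls. The union of the hulls of one piece is path-connected, and disjoint paths in a disk cannot join alternating pairs of boundary points.

(c) Otherwise three pieces $L_1,L_2,L_3$ expose points $s_i,t_i$ on the two sides of the same end of $J$. By (b) we may assume $s_1<s_2<s_3<t_3<t_2<t_1$. Again by (b), $\Theta(L_2)$ lies between $s_1$ and $t_1$, hence inside the sector. By Lemma~\ref{arc}, each set $\Theta(b)$ meets the sector in an intersection of intervals. Thus $\Theta(L_2)$ is an interval. It contains the direction of $s_3$, contrary to (b).
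\end{proof}

The following notion does not depend on $Z$ or $w$. An admissible set $B$ is \emph{solid} if $f(B)\geq1/2$ and
\[
f(B)-f(B\setminus L)\geq\max\big\{1/2,\ \lambda\,x(\Gamma(B)\setminus\Gamma(B\setminus L))\big\}
\]
whenever $L\subsetneq B$ and $\Gamma(B\setminus L)\neq\Gamma(B)$. Let $\mathcal M$ be the family of inclusion-maximal $w$-tight sets.

\begin{lemma}\label{tight}
Every $B\in\mathcal M$ is solid, and $\mu(B)\geq\max\{1/2,|Z\cap\Gamma(B)|\}$. Distinct $B,B'\in\mathcal M$ are disjoint, and $\{\rho_B>\rho_{B'}\}$ does not alternate with $\{\rho_{B'}>\rho_B\}$.
\end{lemma}

\begin{proof}
Tightness gives $g(B)\geq2x(D(B)\setminus E)+|Z\cap\Gamma(B)|$. As $g(B)\geq1$, we get $\mu(B)\geq f(B)\geq\max\{1/2,|Z\cap\Gamma(B)|\}$. Let $L$ be as in the definition and $Y=D(B)\setminus D(B\setminus L)$. The integer $d=g(B)-g(B\setminus L)$ satisfies
\[
d\geq w(Y)\geq2x(Y\setminus E)+\lambda x(Y\cap E)>0.
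\]
So $f(B)-f(B\setminus L)=d-x(Y\setminus E)\geq\max\{d/2,\lambda x(Y\cap E)\}$, and $B$ is solid.

By \eqref{union} and supermodularity, two intersecting tight sets have a tight union. Hence $B$ and $B'$ are disjoint. If $B$ had a proper piece $L$ over $B'$, then $B'\cup L$ would be admissible, and Lemma~\ref{pieces}(a) would give $g_w(B'\cup L)\geq0$. This contradicts the maximality of $B'$. So each of $B,B'$ is a single piece over the other, and Lemma~\ref{pieces}(b) applies.
\end{proof}

We next measure how much can be attached to a solid set $B$ within a set $J\subseteq E$. Let
\[
\varphi_B(J)=\max\big\{f(A)-x(\Gamma(A)\setminus\Gamma(B))\big\},
\]
where $A\supseteq B$ ranges over the admissible sets with $\Gamma(A)\setminus\Gamma(B)\subseteq J$. Fix a maximizer $B^\circ$ for $J=\emptyset$, so that $\Gamma(B^\circ)=\Gamma(B)$. The \emph{slack} of $B$ in $J$ is $\omega_B(J)=\varphi_B(J)-\varphi_B(\emptyset)$.

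\begin{lemma}\label{slack}
Let $B$ be solid.

\textup{(a)} If $J_1,J_2,\ldots$ are disjoint, then $\sum_i\omega_B(J_i)\leq\mu(B)$.

\textup{(b)} Let $L_1,\ldots,L_t$ be disjoint, each a proper piece over $B^\circ$ of some solid set, with $\emptyset\neq e(L_i)\subseteq J$. Then
\[
\sum_i\max\{1/2,\lambda x(e(L_i))\}\leq\omega_B(J)+x\Big(\bigcup_ie(L_i)\Big).
\]
\end{lemma}

\begin{proof}
(a) Let $A,A'$ be maximizers for disjoint sets $J,J'$. They have $g\geq f>0$, so $A\cup A'$ is admissible. Also $\Gamma(A\cap A')=\Gamma(B)$. Supermodularity gives $\varphi_B(J\cup J')+\varphi_B(\emptyset)\geq\varphi_B(J)+\varphi_B(J')$. Thus $\omega_B$ is superadditive. Finally $\varphi_B(\emptyset)>0$, and $\varphi_B(E)\leq\mu(B)$ because $f\leq\mu$.

(b) Add the pieces to $B^\circ$ one at a time. By supermodularity, Lemma~\ref{pieces}(a) and solidity, adding $L_i$ raises $f$ by at least $\max\{1/2,\lambda x(e(L_i))\}$. So $f$ stays positive, and the set stays admissible by \eqref{union}. The final set is a candidate for $\varphi_B(J)$.
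\end{proof}

We compare two solid sets $B,B'$ on an interval $J$ as follows. Each point of $\Gamma(B)\triangle\Gamma(B')$ is exposed by exactly one piece of $B$ over $B'^\circ$ or of $B'$ over $B^\circ$. Call such a piece $L$ \emph{inner} if it is proper and $\emptyset\neq e(L)\subseteq J$. At most two pieces are not proper. So, by Lemma~\ref{pieces}(c),
\begin{equation}\label{six}
\text{at most six pieces that expose a point of $J$ are not inner.}
\end{equation}

\subsubsection*{Two rare events and a packing bound}

The \emph{position} of $s\in E$ is the mass of the points before it. An \emph{$M$-block} is the set of points with position in $[iM,(i+1)M)$ for an integer $i$, if nonempty. There are at most $X/M+1$ such blocks, each of mass at most $M+1/C$.

For an interval $J$ and $Y\subseteq J$, let $\mathcal E(J,Y,a,\beta)$ be the event that some solid $B$ satisfies
\[
\max\big\{\omega_B(J),\ x(\Gamma(B)\cap J),\ |Z\cap\Gamma(B)\cap J|\big\}\leq a
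\quad\text{and}\quad x(\Gamma(B)\cap Y)\geq\beta a.
\]

\begin{lemma}\label{net}
Let $a\geq\max\{1,x(Y)\}$. If $C$ is large in terms of $\beta>0$, then $\mathcal E(J,Y,a,\beta)$ has probability at most $e^{-a\sqrt C}$.
\end{lemma}

\begin{proof}
Consider the solid sets with $\omega_B(J)\leq a$ and $x(\Gamma(B)\cap J)\leq a$. When two of them are compared, each has at most $4a$ inner pieces by Lemma~\ref{slack}(b). Label each point of $J$ in their symmetric difference by the piece exposing it. By \eqref{six} and Lemma~\ref{pieces}(b), the labels form at most $16a+11\leq27a$ runs. Hence the traces of these sets on $Y$ have VC-dimension at most $27a$.

Let $Z'$ be an independent copy of $Z$. If $B$ witnesses the event, then Chebyshev's inequality gives $|Z'\cap\Gamma(B)\cap Y|\geq C\beta a/2$ with probability at least $1/2$. Now condition on $Z\cup Z'$ and $Z\cap Z'$. The points of $Z\triangle Z'$ are assigned to $Z$ or $Z'$ by fair coins. A fixed trace on $(Z\cup Z')\cap Y$ can have at most $a$ points in $Z$ and at least $C\beta a/2$ in $Z'$ only if it has at least $C\beta a/4\geq4a$ points in $Z\triangle Z'$. By Hoeffding's inequality, this outcome has probability at most $e^{-C\beta a/32}$.

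By Sauer's lemma there are at most $C^{27a}(1+1/C)^{|(Z\cup Z')\cap Y|}$ traces. This quantity has expectation at most $C^{27a}e^{2a}$. So the event has probability at most $2C^{27a}e^{2a-C\beta a/32}\leq e^{-a\sqrt C}$.
\end{proof}

\begin{definition}[Bundle]
Let $J$ be an interval and $\ell\geq1/8$. A \emph{$(J,\ell,K)$-bundle} consists of disjoint solid sets $B_1,\ldots,B_K$ and a set $Y_0\subseteq J$ with $x(Y_0)\geq\ell$ such that, for all $i$,
\[
x(Y_0\setminus\Gamma(B_i))\leq\frac{\ell}{100},\qquad
\omega_{B_i}(J)\leq\eta K\ell,\qquad
x\Big(J\cap\bigcup_j\Gamma(B_j)\Big)\leq\eta K\ell.
\]
It is \emph{starved} if $|Z\cap\Gamma(B_i)\cap J|\leq K\ell$ for all $i$.
\end{definition}

\begin{lemma}\label{bundle}
If $C$ is large in terms of $K$, then a starved $(J,\ell,K)$-bundle exists with probability at most $(2000x(J)+2)^{10}e^{-\ell\sqrt C}$.
\end{lemma}

\begin{proof}
A $\frac1{2000}$-block has mass at most $\ell/11-\ell/12$. So, given a bundle, we can cut $J$ at boundaries of such blocks into eleven intervals, each containing mass at least $\ell/12$ of $Y_0$. Call this partition the \emph{signature} of the bundle. Each $\Gamma(B_i)$ has mass at least $\ell/14$ in each of the intervals. There are at most $(2000x(J)+2)^{10}$ signatures.

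Let $(B_i)$ and $(B'_j)$ be bundles with the same signature. Fix $j$ and compare $B'_j$ with all the $B_i$. By Lemma~\ref{slack}(b), the masses exposed by the inner pieces of the $B_i$ sum to at most $2\eta K\ell/\lambda$. The same holds with the bundles exchanged. So for some pair $B_i,B'_j$, all inner pieces together expose mass at most $4\eta\ell/\lambda=\ell/50$.

By \eqref{six}, the labels of the other points of $J\cap(\Gamma(B_i)\triangle\Gamma(B'_j))$ change at most ten times. Hence in one of the eleven intervals these points all lie in $\Gamma(B_i)$ or all lie in $\Gamma(B'_j)$. It follows that
\[
x(J\cap\Gamma(B_i)\cap\Gamma(B'_j))\geq\ell/14-\ell/50\geq\ell/20.
\]

For each signature that occurs, fix one bundle $(B'_j)$ independently of $Z$, and let $Y=J\cap\bigcup_j\Gamma(B'_j)$. A starved bundle with this signature implies $\mathcal E(J,Y,K\ell,\frac1{20K})$. The definition of a bundle forces $\eta K\geq0.99$, so $K\ell\geq1$ and Lemma~\ref{net} applies.
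\end{proof}

\begin{lemma}\label{packing}
There is an absolute constant $K_1\geq1$ with the following property. Let $\mathcal Y$ be a family of subsets of $Y\subseteq E$ with masses in $[\sigma/2,2\sigma]$. Suppose that for distinct $Y_1,Y_2\in\mathcal Y$ the sets $Y_1\setminus Y_2$ and $Y_2\setminus Y_1$ do not alternate, and $x(Y_1\triangle Y_2)>\eps\sigma$. Then $|\mathcal Y|\leq K_1x(Y)/\sigma$.
\end{lemma}

\begin{proof}
We use the following case of the shallow packing lemma \cite{DEG}. Suppose that a set system on $n$ points has $O(p\ell^3)$ traces of size at most $\ell$ on any $p$ points, for all $p$ and $\ell$. Then a subfamily with sets of size at most $\kappa$ and symmetric differences larger than $\delta$ has $O(n\kappa^3/\delta^4)$ members, for $1\leq\delta\leq\kappa\leq n$. Replace each point by a number of consecutive copies proportional to its mass. It remains to check the hypothesis.

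Fix $p$ points and $\ell\geq2$, and call a trace small if it has at most $\ell$ points. Keep each point with probability $1/\ell$. A pair contained in a small trace becomes a trace itself with probability at least $1/(3\ell^2)$. Two-element traces are non-crossing chords, so their expected number is at most $2p/\ell$. Thus at most $6\ell p$ pairs lie in small traces.

The same bound holds on every subset of the points. So the points can be ordered so that each shares a small trace with at most $12\ell$ later points. No four points are shattered. By Sauer's lemma, each point is the first point of $O(\ell^3)$ small traces.
\end{proof}

\subsubsection*{Representatives}

For $j\geq-1$, let $\mathcal M_j=\{B\in\mathcal M:2^j\leq\mu(B)<2^{j+1}\}$ be the sets of \emph{scale} $j$. Choose a maximal family $\mathcal R_j\subseteq\mathcal M_j$ with $x(\Gamma(B)\triangle\Gamma(B'))>\eps2^j$ for all distinct $B,B'\in\mathcal R_j$. Put $E_j=\bigcup_{B\in\mathcal R_j}\Gamma(B)$. Lemmas~\ref{tight} and~\ref{packing} give
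\begin{equation}\label{count}
2^j|\mathcal R_j|\leq K_1x(E_j).
\end{equation}

\begin{lemma}\label{reps}
For every $\delta>0$, if $C$ is large in terms of $\delta$, then $\Ex\sum_jx(E_j)\leq\delta X$.
\end{lemma}

\begin{proof}
If $\mathcal R_j\neq\emptyset$, let $B_j(s)$ be the \emph{highest} member of $\mathcal R_j$ at $s$, that is, the one with largest $\rho_B$ in the direction of $s$. Then $s\in E_j$ if and only if $s\in\Gamma(B_j(s))$. By Lemma~\ref{tight}, the highest of any $n$ members of $\mathcal M$ forms at most $2n-1$ runs along $E$. Let $r_0$ be a large power of two, to be chosen in terms of $\delta$, and put $j(r)=9\log_2r$.

\medskip\noindent{\bf Scales $j<j(r_0)$.}
Cut the runs of $B_j(\cdot)$ at the boundaries of the $M$-blocks. This gives at most $2|\mathcal R_j|+X/M$ parts. By \eqref{count}, the parts in which $E_j$ has mass less than $2^j/(4K_1)$ contribute at most $x(E_j)/2+2^jX/M$ to $x(E_j)$. Every other part lies in a block $J$ for which $\mathcal E(J,J,a,\beta)$ occurs, with $a=M+1+2^{j+1}$ and $\beta=2^j/(4K_1a)$. Hence
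\[
\Ex\,x(E_j)\leq2X\big(2^j/M+e^{-\sqrt C}\big).
\]
Given $r_0$, choose $M$ and then $C$ so that these scales contribute at most $\delta X/2$.

\medskip\noindent{\bf Scales $j\geq j(r_0)$.}
Let $d(s)$ be the number of these scales with $s\in E_j$. We must bound $I=\sum_sx_sd(s)$. Put $K_0=16K_1$, and say that $B$ is \emph{quiet} in $J$ if
\[
|Z\cap\Gamma(B)\cap J|+\omega_B(J)\leq K_0\,x(\Gamma(B)\cap J).
\]
A scale $j$ with $s\in E_j$ is \emph{typical} for $s$ if $B_j(s)$ is quiet in every $2^i$-block containing $s$, for all $i\geq0$.

The maximal such blocks in which a set $B\in\mathcal M$ is not quiet are disjoint. By Lemmas~\ref{tight} and~\ref{slack}(a), they contain mass at most $2\mu(B)/K_0$ of $\Gamma(B)$. By \eqref{count}, the points of $E_j$ for which $j$ is not typical have mass at most $x(E_j)/4$. Call $s$ \emph{good} if $d(s)>0$ and at least half of its $d(s)$ scales are typical. The other points contribute at most $I/2$ to $I$.

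For $r=r_0,2r_0,4r_0,\ldots$, let $G_r$ be the set of good points for which $r$ is the first of these numbers with $d(s)\leq r$. Then $I\leq2\sum_rr\,x(G_r)$. The following claim gives $\Ex I\leq\delta X/2$ for large $r_0$, and so completes the proof.

\medskip\noindent{\bf Claim.} $\Ex\,x(G_r)\leq(32K_1+3)X/r^3$.

\medskip
Call a scale $j\geq j(r)$ with $\mathcal R_j\neq\emptyset$ \emph{heavy}. We take $r_0$ so large that $r/2>j(r)$ for all $r\geq r_0$. If no scale is heavy, then $G_r=\emptyset$. Otherwise $X\geq r^9$, and by \eqref{count} the heavy scales have $n\leq2K_1X/r^9$ representatives in total.

At each $s$, list in order the $r$ highest of the sets $B_j(s)$ with $j$ heavy, or all of them if there are fewer. A \emph{break} is a pair of consecutive points with different lists. At most $2n$ breaks involve a change of some $B_j(\cdot)$. At any other break, let $B$ and $B'$ occupy the first place in which the lists differ. Keep each heavy scale with probability $1/r$. With probability at least $1/(3r^2)$, the scales of $B$ and $B'$ are kept and those in earlier places are not. In that case the highest representative of the kept scales changes at the break. It changes at most $2n$ times, so there are at most $2n+6r^2n\leq8r^2n$ breaks. The $r^4$-blocks containing a break therefore have total mass at most $32K_1X/r^3$.

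Let $J$ be an $r^4$-block with no break. The traces $\Gamma(B)\cap J$ of the listed sets are nested. So the traces of mass less than $r$ cover mass less than $r$, which sums to at most $2X/r^3$ over all blocks. Suppose that some $s\in G_r\cap J$ lies in none of these small traces. Since $d(s)\leq r$, every $B_j(s)$ with $j$ heavy and $s\in E_j$ is listed.

If $r=r_0$, then some listed set is quiet in $J$ and has trace of mass at least $r_0$. This implies $\mathcal E(J,J,a,r_0/a)$ with $a=K_0(r_0^4+1)$, which has probability at most $r_0^{-3}$ for large $C$.

If $r>r_0$, then at least $r/4-j(r)$ listed sets are quiet in $J$ and have traces of mass in $[r,r^4+1]$. Put $K=\lceil2K_0/\eta\rceil$. For large $r_0$, some $K$ of them have traces of mass in $[\ell,2\ell)$, where $\ell\in[r,r^4]$ is a power of two. With the smallest trace as $Y_0$, they form a starved $(J,\ell,K)$-bundle. By Lemma~\ref{bundle}, this has probability at most $r^{O(1)}e^{-r}\leq r^{-3}$.

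In both cases the blocks containing such a point $s$ have expected total mass at most $X/r^3$. The claim follows.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{sampling}}

Fix a scale $j$ with $\mathcal M_j\neq\emptyset$, and put $\sigma=2^j$. A \emph{tip} is a point of $\bigcup_{B\in\mathcal M_j}\Gamma(B)$ outside $E_j$. In view of Lemma~\ref{reps}, it remains to bound the mass of the tips. For a tip $s$, let $B(s)$ be the highest member of $\mathcal M_j$ at $s$. By the maximality of $\mathcal R_j$, we have $x(\Gamma(B(s))\setminus E_j)\leq\eps\sigma$.

Use $M$-blocks with $M=K_2(j+2)^2\sigma$, where $K_2$ is a large constant. Let $b\leq X/M+1$ be their number. For a block $J$, let $Y_J$ be the union of $\Gamma(B(s))\cap E_j$ over the tips $s\in J$.

\medskip\noindent{\bf Claim 1.} $\sum_Jx(Y_J)\leq16\sigma b+8x(E_j)$.

\medskip
For each pair $(J,u)$ with $u\in Y_J$, fix a tip $s\in J$ with $u\in\Gamma(B(s))$. Let $Z^*$ contain each $u\in E_j$ independently with probability $x_u/(4\sigma)$. Draw the chord $su$ if $\Gamma(B(s))\cap Z^*=\{u\}$. This has probability at least $x_u/(8\sigma)$.

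If $su$ and $s'u'$ are chords with $u\neq u'$, then $B(s)$ is higher than $B(s')$ at $s$ and $u$, and lower at $s'$ and $u'$. By Lemma~\ref{tight} the chords do not cross. Merge tips that lie in the same block and have no point of $Z^*$ between them. We obtain an outerplanar graph with at most $b+2|Z^*|$ vertices, in which distinct pairs $(J,u)$ give distinct edges. It has at most $2b+4|Z^*|$ edges, and taking expectations proves the claim.

\medskip
In each block $J$, choose a maximal family of the sets $\Gamma(B(s))\cap E_j$, for tips $s\in J$, whose symmetric differences have mass more than $\eps\sigma$. By Lemma~\ref{packing} it has at most $K_1x(Y_J)/\sigma$ members. Assign each tip $s\in J$ to a member $Y$ with $x(\Gamma(B(s))\triangle Y)\leq2\eps\sigma$. This divides the tips into classes. By Claim~1 and $\sigma\leq x(E_j)$, the classes of mass at most $50\sigma$ have total mass at most
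\begin{equation}\label{light}
\frac{800K_1X}{K_2(j+2)^2}+1200K_1x(E_j).
\end{equation}

Every other class gives a starved fan in the following sense. A \emph{fan} in $J$ consists of a set $Y\subseteq E$ of mass in $[(1-\eps)\sigma,2\sigma]$, a subset of $J\setminus Y$ of mass more than $50\sigma$ (its tips), and a solid set $B(s)$ for each tip $s$ (its members). The members are pairwise equal or disjoint, and
\[
s\in\Gamma(B(s)),\qquad\mu(B(s))\leq2\sigma,\qquad x(\Gamma(B(s))\triangle Y)\leq2\eps\sigma.
\]
This notion does not depend on $Z$. A fan is \emph{starved} if $|Z\cap\Gamma(B)|\leq2\sigma$ for all its members. The tips of one member have mass at most $2\eps\sigma$, so a fan has more than $1/\eps$ members.

If $x(Y\cap J)\geq\sigma/4$, then any $1/\eps$ members of a starved fan, with $Y_0=Y\cap J$, form a starved $(J,\sigma/4,1/\eps)$-bundle. Otherwise $x(Y\setminus J)\geq\sigma/2$, and we call the fan \emph{outer}. For an outer fan, choose a boundary between $1$-blocks that has tips of mass at least $20\sigma$ on each side. There are at most $M+1$ possible boundaries.

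\medskip\noindent{\bf Claim 2.} Two outer fans in $J$ with the same boundary satisfy $x(Y\cap Y')\geq\sigma/4$.

\medskip
Suppose not. Then $P=Y\setminus(Y'\cup J)$ and $P'=Y'\setminus(Y\cup J)$ both have mass more than $\sigma/4$. So $x(\Gamma(B)\setminus\Gamma(B'))\geq\sigma/8$ for any member $B$ of one fan and $B'$ of the other.

Say that $B'$ \emph{splits} $B$ if all pieces of $B$ over $B'^\circ$ are proper. If $B'$ splits $t$ members of the other fan, then Lemma~\ref{slack}(b), applied on all of $E$, gives
\[
t\lambda\sigma/8\leq2\sigma+(2\sigma+2\eps\sigma t).
\]
Thus $t\leq64/\lambda$, and the tips of these $t$ members have mass at most $\sigma$. Also, the tips lying in $\Gamma(B')$ have mass at most $2\sigma$.

Choose independently, in proportion to mass, a tip $s$ of the first fan before the boundary and a tip $s'$ of the second fan after it. Let $B,B'$ be their members. With probability at least $1-\frac3{20}-\frac3{20}>0$, neither member splits the other, $s\notin\Gamma(B')$ and $s'\notin\Gamma(B)$. For such a choice, $\Gamma(B)\setminus\Gamma(B')$ and $\Gamma(B')\setminus\Gamma(B)$ do not alternate, by Lemma~\ref{pieces}(b).

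List $E\setminus J$ in cyclic order, starting after $J$. Since $s<s'$, no point of $\Gamma(B)\setminus\Gamma(B')$ precedes a point of $\Gamma(B')\setminus\Gamma(B)$ in this list. So, apart from points of mass at most $4\eps\sigma$, all of $P'$ precedes all of $P$. Exchanging the two fans shows that, apart from a further mass $4\eps\sigma$, all of $P$ precedes all of $P'$. As $\sigma/4>8\eps\sigma$, this is a contradiction.

\medskip
For each boundary that occurs, fix one outer fan independently of $Z$, and let $Y'$ be its set. By Claim~2, a starved outer fan with this boundary implies $\mathcal E(E,Y',2\sigma,1/16)$. By Lemmas~\ref{net} and~\ref{bundle}, the block $J$ has a starved fan with probability at most
\[
(2000M+2002)^{10}e^{-\sigma\sqrt C/4}+(M+1)e^{-2\sigma\sqrt C}.
\]
If $C$ is large in terms of $K_2$, this is at most $1/(K_2(j+2)^2)$ for every $j\geq-1$. Adding \eqref{light}, summing over $j$ and using Lemma~\ref{reps}, we obtain
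\[
\Ex\,x(W)\leq(1200K_1+1)\delta X+\frac{(800K_1+1)X}{K_2}\sum_{j\geq-1}\frac1{(j+2)^2}.
\]
Choose $\delta$ and $K_2$ so that this is at most $\lambda X$, and choose $C$ last. \qed

\subsection{Node-Weighted $k$-Connected Steiner Networks}\label{steiner}

We first round covers of local instances. Suppose that the points of $F$ have weights $c$, and that the admissible sets are given as all nonempty subsets of the sets in a list. To \emph{buy} a point is to move it from $F$ to $H$. This only lowers demands, so the result is again a local instance. The restriction of a cover is again a cover.

\begin{algorithm}[ht]
\caption{Rounding a cover of a local instance}\label{alg1}
Input: A local instance with $|F|=n$, and a cover $x$.

Output: A subset of $F$ whose incidence vector is a cover.
\begin{algorithmic}[1]
\State Divide $F$ into eight sectors of angle $\pi/4$ around $o$.
\For{each of $\lceil\log_2(n+1)\rceil$ rounds, and each sector in turn}
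\State Buy all points with $x_s>1/C$ and discard all points with $x_s=0$.
\State Put each point $s$ of the sector into $Z$ independently with probability $Cx_s$. Set $w=1$ on $Z$ and $w=2x$ elsewhere.
\State Scan the sector in order of nonincreasing weight. For each $s\notin Z$, lower $w_s$ as far as possible while $w$ is a cover and $w_s\geq\lambda x_s$.
\State Buy $Z$, and let $x$ be the restriction of $w$ to the remaining points.
\EndFor
\State Buy all points with $x_s\geq1/(n+1)$. Output the bought points.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{local}
Algorithm~\ref{alg1} runs in polynomial time and returns an integral cover of expected weight $O(c\cdot x)$.
\end{theorem}

\begin{proof}
The vector $x$ is always a cover. The points left at the end have total mass less than one, and demands are integers. So the output is a cover. The amount by which $w_s$ can be lowered is found by minimizing the submodular function $-g_w$ over the subsets of a listed set that contain a prescribed point of $D(s)$. This takes polynomial time \cite{GLS}.

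Consider one pass through the loop. Let $W^*$ be the set of scanned points $s\notin Z$ that end with $w_s>\lambda x_s$. Each of them lies in $D(B)$ for a tight set $B$, and tight sets stay tight during the scan. Let $E$ be any initial segment of the scanning order. Theorem~\ref{sampling} applies to $w$ at the moment when $E$ has been scanned, and gives $\Ex\,x(W^*\cap E)\leq\lambda x(E)$.

On the sector, $c$ is a nonnegative combination of incidence vectors of initial segments. So the pass multiplies the sector's contribution to $c\cdot x$ by at most $\lambda+2\lambda$ in expectation. It at most doubles the contribution of each other sector. A whole round therefore multiplies $c\cdot x$ by at most $3\lambda\cdot2^7<1/2$ in expectation.

The expected weight bought in a pass is at most $C$ times the current value of $c\cdot x$, so these purchases form a geometric series. The final purchase costs at most $n+1$ times the final value of $c\cdot x$, which in expectation is at most the initial value.
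\end{proof}

We now return to the graph $G$, which we assume to be $k$-connected. A \emph{cut} is a nonempty set $A\subseteq V$ with $N[A]\neq V$. It is \emph{$T$-deficient} if $|N(A)\cap T|<k$. A set $S$ with $|S|>k$ and no $S$-deficient cut induces a $k$-connected subgraph. Indeed, if deleting fewer than $k$ nodes disconnected $G[S]$, then any resulting component would be an $S$-deficient cut.

From now on, $x$ is an optimal solution of the following linear program, whose constraints can be separated by minimum cut computations:
\begin{equation}\label{lp}
\tau=\min\big\{c\cdot x:\ x\in[0,1]^V,\ x(N(A))\geq k\text{ for every cut }A\big\}.
\end{equation}
We are given a terminal set $T_0$ with
\begin{equation}\label{terminals}
|T_0|>k\qquad\text{and}\qquad|N[v]\cap T_0|\geq k\quad\text{for all }v\in V.
\end{equation}
We extend it in three stages.

Partition the plane into half-open squares of side $1/2$, called \emph{cells}. The nodes in a cell form a clique, and a unit disk meets at most $25$ cells. Let $q$ be the largest number of cells met by a disk of radius $301$, and let $t=2q+4$. If $x_v\leq1/t$ on a node set $Y$, let $\mathrm{cheap}(Y)$ consist of the $\lfloor t\,x(Y)\rfloor$ lightest nodes of $Y$. Its weight is at most $t\sum_{v\in Y}c(v)x_v$.

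\subsubsection*{Stage 1: root sets}

Let $T_1=T_0\cup\{v:x_v\geq1/t\}$. Choose a maximal set of nodes with pairwise distances greater than two. If it has at least five nodes, let $U$ consist of the nodes of $T_1$ in the closed neighborhoods of five of them. Otherwise let $U=\mathrm{cheap}(V\setminus T_1)$. Put $T=T_1\cup U$. Then $c(T\setminus T_0)\leq t\tau$.

\begin{lemma}\label{anchor}
The set $U$ meets at most $324$ cells. Every $T$-deficient cut $A$ has $|N(A)\cap U|<|U|/4$.
\end{lemma}

\begin{proof}
In the first case $U$ meets at most $125$ cells and $|U|\geq5k$. In the second case four disks of radius two cover $V$, and each meets at most $81$ cells. Put $\xi=x(V\setminus T_1)$. Then
\[
|N(A)\cap T_1|+|N(A)\cap U|+1\leq k\leq|N(A)\cap T_1|+\xi,
\]
so $|N(A)\cap U|\leq\xi-1<\lfloor t\xi\rfloor/4$.
\end{proof}

A \emph{root set} is the intersection $R$ of $U$ with a union of cells, provided that $|R|\geq|U|/2$. There are $O(1)$ root sets. A nonempty set $A\subseteq V$ is \emph{$R$-admissible} if $A\cap R=\emptyset$ and $R\not\subseteq N(A)$. Such a set is a cut, and its nonempty subsets are $R$-admissible. Lemma~\ref{anchor} has two consequences.
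\begin{itemize}
\item[(R1)] A $T$-deficient cut disjoint from $R$ is $R$-admissible.
\item[(R2)] The union of two $T$-deficient $R$-admissible sets is $R$-admissible.
\end{itemize}

\subsubsection*{Stage 2: local cuts}

For each cell $P$, let $U_P=\mathrm{cheap}((V\cap P)\setminus T)$. If $P$ meets $T$, compute a centerpoint $o_P$ of $T\cap P$. Every closed convex set containing more than two thirds of $T\cap P$ contains $o_P$.

We form a local instance for each root set $R$, each cell $P$ meeting $T$, and each union $\Omega$ of at most $q$ cells within distance $602$ of $P$. Put $\xi=x(\Omega\setminus T)$ and
\[
o=o_P,\qquad H=T,\qquad Q=(T\cap\Omega\cap D(o_P))\setminus R,
\]
\[
F=N(Q)\setminus(T\cup\Omega),\qquad k'=k-\lfloor2\xi\rfloor.
\]
The admissible sets are the $R$-admissible subsets of $Q$. They are the nonempty subsets of the sets $Q\setminus N(r)$ for $r\in R$. Here $g(B)=k'-|N(B)\cap T|$, so \eqref{union} follows from (R2). If $B$ is admissible and $g(B)\geq1$, then \eqref{lp} gives
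\[
x(N(B)\cap F)\geq g(B)+\lfloor2\xi\rfloor-\xi\geq g(B)-\tfrac12\geq\tfrac12g(B).
\]
So $2x$ restricted to $F$ is a cover, and we round it by Algorithm~\ref{alg1}.

Let $T'$ be the union of $T$, all the sets $U_P$, and all the rounded covers. Each node belongs to $O(1)$ of the sets $F$. By Theorem~\ref{local}, $\Ex\,c(T'\setminus T)=O(\tau)$.

\begin{lemma}\label{few}
Let $R$ be a root set and $u\in V$. A family of disjoint $R$-admissible $T'$-deficient sets, each containing a neighbor of $u$, has $O(1)$ members.
\end{lemma}

\begin{proof}
Let $A$ be a member and let $a\in A$ be a neighbor of $u$. Passing to the component of $a$, we may assume that $G[A]$ is connected. We show that, for some cell $P$ within distance $305$ of $u$, the set $A$ contains at least a fraction $1/(3q)$ of a nonempty set $T\cap P$ or $U_P$. Only $O(1)$ disjoint sets can do so.

Suppose first that $A$ has a node at distance more than $301$ from $a$. For $i=1,\ldots,50$, choose $v_i\in A$ whose distance from $a$ lies in $[6i,6i+1]$. By \eqref{terminals}, some cell $P_i$ contains at least $k/25$ nodes of $N[v_i]\cap T$. These cells are distinct, so one of them contains fewer than $k/50$ nodes of $N(A)\cap T$. Then $A$ meets this cell. As its nodes form a clique, $A$ contains more than half of $T\cap P_i$.

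Otherwise $A$ meets at most $q$ cells. Let $\Omega$ be their union. The set $B=A\cap T$ is nonempty, since $N[a]$ has $k$ nodes of $T$ and $N(A)$ has fewer. Let $P$ be a cell containing the most nodes of $B$. If some $b\in B$ has at most two thirds of $T\cap P$ in its disk, then
\[
|B|+k>|N[B]\cap T|\geq k+|T\cap P|/3.
\]
So $|B\cap P|>|T\cap P|/(3q)$, and we are done.

In the remaining case, the disk of every $b\in B$ contains $o_P$. Thus $B$ is admissible in the local instance for $(R,P,\Omega)$. The set $T$ and the rounded cover together contain $k'$ nodes of $N(B)$. All of them lie in $N(A)$, because the cover avoids $\Omega$.

Suppose that $A$ contains at most half of $U_{P'}$ for each cell $P'$ of $\Omega$. Then these sets supply at least $(t\xi-q)/2$ further nodes of $N(A)\cap T'$. This is at least $2\xi$ if $\xi\geq1/2$, and $k'=k$ if $\xi<1/2$. Hence $|N(A)\cap T'|\geq k$, a contradiction.
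\end{proof}

\subsubsection*{Stage 3: the remaining cuts}

Fix a root set $R$. For each $u\notin T'$ and each neighbor $v$ of $u$, create an arc $uv$ of cost $c(u)$. Consider the bisets $(A,A^+)$ in which $A$ is $R$-admissible, $A\subseteq A^+$, and $A^+\setminus A$ avoids $T'$. Put
\[
p(A,A^+)=k-|N(A)\cap T'|-|A^+\setminus A|.
\]
The arc $uv$ \emph{enters} the biset if $v\in A$ and $u\notin A^+$. Let $\mathrm{LP}_R$ ask for a nonnegative arc vector $y$ of minimum cost such that each biset is entered by total value at least $p$.

Take two bisets with positive $p$ whose inner sets meet. By (R2), their componentwise union and intersection are bisets of the same kind. They satisfy the supermodular inequality for $p$, since $|N(A)\cap T'|$ is submodular and $|A^+\setminus A|$ is modular. In other words, $p$ is positively intersecting supermodular.

For such integer-valued functions the covering program has an integral optimal solution \cite{Frank}. The usual uncrossing, on which that theorem rests, also gives an optimal dual solution supported on a \emph{laminar} family $\mathcal L$ of bisets with positive $p$. This means that two members whose inner sets meet are nested. The constraints can be separated by submodular minimization, after fixing a node of $A$ and a node of $R\setminus N(A)$. So an integral optimum can be found in polynomial time \cite{GLS}.

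\begin{lemma}\label{arcs}
The value of $\mathrm{LP}_R$ is $O(\tau)$.
\end{lemma}

\begin{proof}
Putting $x_u$ on every arc leaving $u$ is feasible by \eqref{lp}. By duality, it suffices to satisfy the constraints of $\mathcal L$ at cost $O(\tau)$.

For $u\notin T'$, consider the members of $\mathcal L$ with $u\in N(A)\setminus A^+$. The minimal ones have disjoint inner sets, so there are $O(1)$ of them by Lemma~\ref{few}. For each minimal member, put the value $x_u$ on one arc from $u$ into its inner set. The total cost over all $u$ is $O(\tau)$. Every $(A,A^+)\in\mathcal L$ is entered by total value at least
\[
x\big(N(A)\setminus(T'\cup A^+)\big)\geq k-|N(A)\cap T'|-|A^+\setminus A|.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{Making a terminal set $k$-connected}\label{alg2}
Input: A $k$-connected unit disk graph and a set $T_0$ satisfying \eqref{terminals}.

Output: A set $S\supseteq T_0$ inducing a $k$-connected subgraph.
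\begin{algorithmic}[1]
\State Solve \eqref{lp}. Compute $T$ and the root sets as in Stage 1.
\State Compute $T'$ as in Stage 2, using Algorithm~\ref{alg1}.
\State For each root set $R$, find an integral optimum of $\mathrm{LP}_R$.
\State Output $T'$ together with the tails of all arcs of positive value.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{connect}
Algorithm~\ref{alg2} runs in polynomial time. Its output $S$ always induces a $k$-connected subgraph, and $\Ex\,c(S\setminus T_0)=O(\tau)$.
\end{theorem}

\begin{proof}
The bounds on time and weight follow from the three stages, since there are $O(1)$ root sets.

Let $A$ be $R$-admissible, and take $A^+=A\cup(N(A)\cap(S\setminus T'))$. No arc of positive value enters this biset. So $p(A,A^+)\leq0$, which says that $|N(A)\cap S|\geq k$.

Now suppose that some cut $A$ is $S$-deficient. Then so is $A^*=V\setminus N[A]$, because $N(A^*)\subseteq N(A)$. No cell meets both $A$ and $A^*$. So the cells missing $A$, or the cells missing $A^*$, contain at least half of $U$. Hence one of the two cuts is disjoint from a root set $R$. It is $R$-admissible by (R1), contrary to the previous paragraph.
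\end{proof}

\subsection{Algorithm for $(k,m)$-MWCDS}\label{final}

We use two known polynomial-time algorithms whose ratios are absolute constants. Fukunaga's algorithm \cite{Fukunaga} approximates the minimum weight $m$-fold dominating set of a unit disk graph. The algorithm of Bansal and Pruhs \cite{BP} approximates the minimum weight subfamily of given disks that covers each given point a prescribed number of times.

For $m\geq k$, a $(k,m)$-CDS exists exactly when $G$ is $k$-connected \cite{SZD}, so we assume this.

\begin{algorithm}[ht]
\caption{Algorithm for $(k,m)$-MWCDS with $m\geq k$}\label{alg3}
Input: A $k$-connected unit disk graph with coordinates and node weights.

Output: A $(k,m)$-CDS.
\begin{algorithmic}[1]
\State Compute an $m$-fold dominating set $S_1$ by the algorithm of \cite{Fukunaga}.
\State Compute a set $S_2$ with $|N[v]\cap S_2|\geq k$ for all $v$ by the algorithm of \cite{BP}.
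\State Let $T_0$ consist of $S_1$, $S_2$ and the $k+1$ lightest nodes.
\State Output the result of Algorithm~\ref{alg2} on $T_0$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
There is an absolute constant $\gamma$ such that, for all $m\geq k\geq1$, Algorithm~\ref{alg3} runs in polynomial time and returns a $(k,m)$-CDS of expected weight at most $\gamma$ times the optimum.
\end{theorem}

\begin{proof}
The output contains $S_1$, so it is $m$-fold dominating. It is $k$-connected by Theorem~\ref{connect}.

Let $S^*$ be an optimal solution. It has more than $k$ nodes, it is $m$-fold dominating, and it contains $k$ neighbors of every node of $G$. Hence $T_0$ has expected weight $O(c(S^*))$.

Suppose that a cut $A$ is $S^*$-deficient. Every node has $k$ neighbors in $S^*$, so both $A$ and $V\setminus N[A]$ meet $S^*$. Then $N(A)\cap S^*$ separates $G[S^*]$, which is impossible. Thus the incidence vector of $S^*$ is feasible for \eqref{lp}, and $\tau\leq c(S^*)$. Theorem~\ref{connect} completes the proof.
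\end{proof}

By Markov's inequality, the best of $i$ independent runs has weight at most $2\gamma$ times the optimum with probability at least $1-2^{-i}$.

\section{Conclusion}\label{sec3}

For $m\geq k$, the approximation ratio of $(k,m)$-MWCDS in unit disk graphs need not depend on $k$ or $m$. The proof replaces the degree bound of \cite{SZD}, which necessarily grows with $k$, by an absolute bound on the number of disjoint deficient cuts next to a node. The sampling theorem lets us reach that bound at constant cost.

Our constant is far too large for practical use. We do not know whether a small constant or an approximation scheme is possible. We also leave open whether the algorithm can be made deterministic, or can work without coordinates. Finally, our method does not cover $m<k$. In that range, adding a node to a solution can destroy its $k$-connectivity, and \eqref{lp} is no longer a relaxation.

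\begin{thebibliography}{99}

\bibitem{Ambuhl} C.~Amb\"uhl, T.~Erlebach, M.~Mihal\'ak, M.~Nunkesser, Constant-factor approximation for minimum-weight (connected) dominating sets in unit disk graphs, APPROX, LNCS 4110: 3--14, 2006.

\bibitem{BP} N.~Bansal, K.~Pruhs, Weighted geometric set multi-cover via quasi-uniform sampling, Journal of Computational Geometry 7(1): 221--236, 2016.

\bibitem{BN} A.~Belgi, Z.~Nutov, Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs, arXiv:2612.09940, 2026.

\bibitem{CS} K.~L.~Clarkson, P.~W.~Shor, Applications of random sampling in computational geometry, II, Discrete \& Computational Geometry 4: 387--421, 1989.

\bibitem{Dai} F.~Dai, J.~Wu, On constructing $k$-connected $k$-dominating set in wireless ad hoc and sensor networks, Journal of Parallel and Distributed Computing 66(7): 947--958, 2006.

\bibitem{DEG} K.~Dutta, E.~Ezra, A.~Ghosh, Two proofs for shallow packings, Discrete \& Computational Geometry 56: 910--939, 2016.

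\bibitem{Frank} A.~Frank, Rooted $k$-connections in digraphs, Discrete Applied Mathematics 157(6): 1242--1254, 2009.

\bibitem{Fukunaga} T.~Fukunaga, Approximation algorithms for highly connected multi-dominating sets in unit disk graphs, Algorithmica 80: 3270--3292, 2018.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver, Geometric Algorithms and Combinatorial Optimization, Springer, 1988.

\bibitem{HW} D.~Haussler, E.~Welzl, $\eps$-nets and simplex range queries, Discrete \& Computational Geometry 2: 127--151, 1987.

\bibitem{Matousek} J.~Matou\v{s}ek, Lectures on Discrete Geometry, Springer, 2002.

\bibitem{Nutov18} Z.~Nutov, Improved approximation algorithms for $k$-connected $m$-dominating set problems, Information Processing Letters 140: 30--33, 2018.

\bibitem{Nutov22} Z.~Nutov, Approximating $k$-connected $m$-dominating sets, Algorithmica 84: 1511--1525, 2022; arXiv:1902.03548.

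\bibitem{SZD} Y.~Shi, Z.~Zhang, D.-Z.~Du, Approximation algorithm for minimum weight $(k,m)$-CDS problem in unit disk graph, arXiv:1508.05515 (corrected version).

\bibitem{Varadarajan} K.~Varadarajan, Weighted geometric set cover via quasi-uniform sampling, STOC, 641--648, 2010.

\end{thebibliography}
\end{document}
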